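\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\RM}{R^{\mathrm{MAN}}_{N,K}}
\allowdisplaybreaks

\title{Demand-Private Coded Caching with Many Users:\\ The Two-File Trade-off and the Price of Privacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In demand-private coded caching, a server delivers one of $N$ files to each of $K$ cache-equipped users without telling any user what the others requested. The whole memory-rate trade-off has been known only for two users, and for two files and three users. We determine it for two files and every $K$, over all schemes in which at least one of the two phases, placement or delivery, is linear. The other phase may be arbitrary. For the same class of schemes, this also gives the many-user limit of the classical two-file problem. We then show that a rank condition is enough to make a linear scheme private, and apply it to large libraries. Under uncoded prefetching, privacy raises the optimal rate by $\gamma/N+O(1/N^2)$, and we find $\gamma$ for every $K$ and every memory ratio. Finally, with no restriction on the scheme, we find the cache sizes at the two ends of the trade-off for which privacy is free: exactly at the upper end, and to within $2K/3$ files at the lower end when $N>K(K+1)/2$.
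\end{abstract}

\section{Introduction}

Maddah-Ali and Niesen~\cite{MN} showed that caches filled before the demands are known allow one broadcast to serve many users at once. Their model has $N$ files and $K$ users, each with a cache of $M$ files, and asks for the least broadcast rate $R$. The answer is known for uncoded prefetching~\cite{WTP,YMA1}, and within a factor of $2.00884$ in general~\cite{YMA2}. Exact results that allow coded prefetching are scarce, even for two files~\cite{Tian,TC}.

These schemes disclose the demands. Demand-private caching~\cite{WC,GRKDK} requires that no user learn anything about the demands of the others. Gurjarpadhye, Ravi, Kamath, Dey and Karamchandani~\cite{GRKDK} showed that privacy changes the optimal rate by at most a constant factor. They also found the exact trade-off for $K=2$, where privacy has a strictly positive cost. Yan and Tuninetti~\cite{YT} made the scheme of~\cite{MN} private, even against colluding users, with at most one extra file of memory. Lu, Liu and Kang~\cite{LLK} solved the case $N=2$, $K=3$. For two files and general $K$ they found the trade-off for $M\le 2/K$ and for $M\ge 2(K-1)/(K+1)$, and further results for small caches appear in~\cite{LLKL}. As $K$ grows, these two intervals shrink to the endpoints of the memory range.

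In this paper we study, for an arbitrary number of users, the two questions that~\cite{GRKDK} answers for two users: what the trade-off is, and how much of it is due to privacy.

\subsection{Contributions and organization of the paper}

\begin{enumerate}
\item For $N=2$ and every $K$, we determine the whole private trade-off over schemes with linear placement \emph{or} linear delivery (Theorem~\ref{thm:two}). For $M\ge1$, privacy costs exactly one additional user. We also obtain the limit of the non-private trade-off as $K\to\infty$ (Corollary~\ref{cor:two}).

\item We show that a linear scheme can be made private, at no cost and without virtual users, if the dimensions of certain intersections do not depend on the demands (Theorem~\ref{thm:rank}). This gives new memory-rate pairs (Theorem~\ref{thm:pairs}).

\item For every $K$ and every memory ratio, we determine the leading term of the price of privacy as $N\to\infty$, under uncoded prefetching and arbitrary delivery (Theorem~\ref{thm:price}).

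\item For unrestricted schemes, we find where privacy stops being free on the last segment of the non-private trade-off, and on the first segment up to an additive error (Theorem~\ref{thm:free}).
\end{enumerate}

We do not solve the unrestricted problem. In particular, for two files and $K\ge4$, it remains open whether a scheme that is nonlinear in both phases can beat Theorem~\ref{thm:two}.

Section~\ref{sec:model} gives the model, Section~\ref{sec:results} states the results, and Section~\ref{sec:proofs} and the appendices contain the proofs.

\subsection{Notations}
We write $[a:b]=\{a,\ldots,b\}$, $x^+=\max\{x,0\}$ and $\mu=M/N$. A set used as a subscript denotes a tuple, as in $W_T=(W_n)_{n\in T}$. Let $\rho_\ell=(K-\ell)/(\ell+1)$, and let $\RM(M)$ be the linear interpolation of the points $(N\ell/K,\rho_\ell)$, $\ell\in[0:K]$.

\section{Problem formulation and definitions}\label{sec:model}

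We use the model of~\cite{GRKDK}, with $N,K\ge2$. The files $W_0,\ldots,W_{N-1}$ are independent, and each is uniform on a set of size $2^F$. The demand vector $D=(D_1,\ldots,D_K)$ is uniform on $[0:N-1]^K$. A finite-valued variable $\Theta$ collects the server's private randomness and the keys it shares with the users. The files, $D$ and $\Theta$ are independent.

The cache $Z_k$ of user $k$, including its key, is a function of the files and $\Theta$. So is the broadcast $X^d$ sent when $D=d$, including any auxiliary transmission. With $X=X^D$, every scheme satisfies
\begin{equation}\label{eq:dec}
H(W_{D_k}\mid Z_k,X,D_k)=0,\qquad k\in[1:K],
\end{equation}
and a \emph{private} scheme also satisfies
\begin{equation}\label{eq:priv}
I\big((D_j)_{j\ne k};Z_k,X,D_k\big)=0,\qquad k\in[1:K].
\end{equation}
Condition~\eqref{eq:priv} says that the law of $(Z_k,X^d)$ depends on $d$ only through $d_k$.

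A pair $(M,R)$ is achievable if, for every $\epsilon>0$, some scheme has caches of at most $(M+\epsilon)F$ bits and broadcasts of at most $(R+\epsilon)F$ bits. The least achievable rates without and with privacy are $R^*_{N,K}(M)$ and $R^{*p}_{N,K}(M)$. Memory sharing with independent randomness preserves privacy.

\begin{definition}[Half-linear schemes]
Let the files be vectors over a finite field. The placement is \emph{linear} if, for each value of $\Theta$, every $Z_k$ is an affine function of the files. Linear delivery is defined in the same way for the $X^d$. A scheme is \emph{half-linear} if its placement or its delivery is linear. The least rates of half-linear schemes without and with privacy are $R^{h}_{N,K}(M)$ and $R^{hp}_{N,K}(M)$.
\end{definition}

\begin{definition}[Uncoded prefetching]\label{def:unc}
The prefetching is \emph{uncoded} if, for each value of $\Theta$, each file is mapped bijectively to a string of $F$ bits, and each $Z_k$ is a one-to-one function of a subset of these $NF$ bits. The least private rate with uncoded prefetching is $R^{up}_{N,K}(M)$.
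\end{definition}

Definition~\ref{def:unc} lets the server disguise which bits a user holds. Neither definition restricts the dependence on $\Theta$.

\begin{remark}\label{rem:strong}
The stronger condition of~\cite{YT} requires privacy against any coalition of users, even one that knows all the files. Theorem~\ref{thm:two} holds under that condition too. The schemes of Section~\ref{sec:rank} are claimed to satisfy only~\eqref{eq:priv}.
\end{remark}

\section{Results}\label{sec:results}

\subsection{Exact trade-off for two files}

For $s\in[0:K+1]$ let
\[
P_s=\left(2-\frac{2s}{K+1},\ \frac{s(K+s-1)}{K(K+1)}\right),
\]
and let $P'_s$ be $P_s$ with its two coordinates exchanged.

\begin{theorem}\label{thm:two}
For $N=2$ and $K\ge2$, a pair $(M,R)$ of nonnegative numbers is achievable by half-linear private schemes if and only if
\begin{align}
(K+2r)M+2KR&\ge 2(K+2r)-\frac{2r(r+1)}{K+1},\label{eq:hi}\\
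2KM+(K+2r)R&\ge 2(K+2r)-\frac{2r(r+1)}{K+1}\label{eq:lo}
\end{align}
for all $r\in[0:\lfloor K/2\rfloor]$, and
\begin{equation}\label{eq:mid}
M+R\ge\frac74-\frac{1}{4(2\lfloor K/2\rfloor+1)}.
\end{equation}
The corner points are $P_s$ and $P'_s$ for $s\in[0:\lceil K/2\rceil]$.
\end{theorem}

The bounds with $r\le1$ are known for all schemes~\cite{GRKDK,LLK}. The contribution of Theorem~\ref{thm:two} is the converse on the whole interval between them.

\begin{example}
For $K=4$ the corner points are $(0,2)$, $(\frac15,\frac85)$, $(\frac12,\frac65)$, $(\frac65,\frac12)$, $(\frac85,\frac15)$ and $(2,0)$. On the interval $\frac12<M<\frac65$, which is not covered by~\cite{LLK}, the trade-off is $M+R=\frac{17}{10}$.
\end{example}

\begin{corollary}\label{cor:two}
For $1\le M\le2$ we have $R^{hp}_{2,K}(M)=R^{h}_{2,K+1}(M)$, and the scheme of~\cite{YMA1} attains the right-hand side. Moreover,
\[
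\lim_{K\to\infty}R^{h}_{2,K}(M)=\lim_{K\to\infty}R^{hp}_{2,K}(M)=
\begin{cases}
3-\sqrt{1+4M}, & 0\le M\le 3/4,\\
7/4-M, & 3/4\le M\le 1,\\
(1-M/2)(2-M/2), & 1\le M\le 2.
\end{cases}
\]
\end{corollary}

\noindent\underline{Outline of converse:} Reveal one file, and let $V$ be the other. Consider the broadcast for which user $j$ alone wants $V$. Together with cache $j$ it determines $V$. It must also overlap heavily with every other cache, since the other users decode the revealed file from it. Privacy forces the same overlap on one more broadcast, the one for which nobody wants $V$. The next lemma limits these overlaps.

\begin{lemma}\label{lem:key}
Let $V$ be uniform on a finite vector space. Let $A_0,\ldots,A_K$ and $U_1,\ldots,U_K$ be functions of $V$ with $H(V\mid A_k,U_k)=0$ for $k\in[1:K]$. Suppose that all the $U_k$ are affine, or that all the $A_j$ are affine. Then for every integer $r\ge1$,
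\begin{align}
\sum_{0\le j<k\le K}H(A_j\mid U_k)&\ge r\Big[H(A_0)+\sum_{k=1}^K H(V\mid U_k)\Big]-\binom{r+1}{2}H(V),\label{eq:keya}\\
\sum_{0\le j<k\le K}H(U_k\mid A_j)&\ge r\sum_{j=0}^K H(V\mid A_j)-\binom{r+1}{2}H(V).\label{eq:keyb}
\end{align}
For $r=1$, \eqref{eq:keya} holds for any finite-valued $V$ without the affine hypothesis.
\end{lemma}

The proof is in Appendix~\ref{app:key}. When both families are linear, the lemma is a form of the block-matrix rank inequality behind the bound for linear exact-repair codes with $k=d$~\cite{PK,EMT,Duursma}. Here one family is arbitrary. Tian~\cite{Tian26} recently extended that storage bound to nonlinear codes. His result concerns a different configuration of random variables, and we do not use it.

\noindent\underline{Outline of achievability:} The points $P_s$ are those of Scheme~A in~\cite{GRKDK}. The points $P'_s$ are those of the non-private scheme of~\cite{TC} for $K+1$ users, and private schemes for small caches are given in~\cite{LLK,LLKL}. We claim no novelty for these points, but include a short construction that gives both families.

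\subsection{A rank condition for privacy}\label{sec:rank}

Suppose that each file has $f$ bits, and let $\cW_n$ be the space of binary linear forms in the bits of file $n$. A \emph{design} consists of subspaces $\cZ_k$ and $\cX_d$ of $\bigoplus_n\cW_n$, which list the cached and the transmitted forms.

\begin{theorem}\label{thm:rank}
Suppose that for all $d$ and $k$,
\begin{enumerate}
\item[(i)] $\cW_{d_k}\subseteq\cX_d+\cZ_k$;
\item[(ii)] $\cX_d\cap\cZ_k=0$;
\item[(iii)] $\dim(\cX_d\cap\cW_{d_k})$ does not depend on $d$.
\end{enumerate}
Then $(\max_k\dim\cZ_k/f,\ \max_d\dim\cX_d/f)$ is achievable with privacy. If each $\cZ_k$ is spanned by file bits, it is achievable with uncoded prefetching.
\end{theorem}

Schemes B--E of~\cite{GRKDK} hide information with secret permutations. We use secret invertible matrices instead, which hide everything except ranks.

\begin{theorem}\label{thm:pairs}
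The following pairs are achievable with privacy and uncoded prefetching.
\begin{enumerate}
\item For all $N$ and $K$: the pair $(M^\circ,1-M^\circ/N)$, where $M^\circ=N-\dfrac{N(N-1)}{K(N-1)+1}$.
\item For $N>K$ and $t\in[1:K]$: the pair $Q_t=\big(\frac NK\sum_\ell \ell w_\ell,\ \sum_\ell w_\ell\rho_\ell\big)$, where $(w_\ell)$ is the probability vector on $[t:K]$ proportional to $\binom K\ell(N-K)^{-\ell}$.
\item For $N\ge2K-1$: the pair $Q_0=\big(\frac{2N}{3K},\frac{2K-1}{3}\big)$.
\end{enumerate}
\end{theorem}

For $K=2$, parts 1 and 3 give the two nontrivial corner points found in~\cite{GRKDK}. Part 2 uses the geometric packet sizes and the masking of Scheme~C in~\cite{GRKDK}, but runs on the $K$ real users instead of $NK$ virtual ones.

\subsection{The price of privacy for large libraries}

For $N\ge K$, the optimal non-private rate with uncoded prefetching is $\RM(M)$~\cite{WTP,YMA1}. The next theorem gives the excess due to privacy.

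\begin{theorem}\label{thm:price}
Fix $K$, $r\in[1:K]$ and $\lambda\in(0,1]$, and let $M=N(r-1+\lambda)/K$. As $N\to\infty$,
\[
R^{up}_{N,K}(M)=\RM(M)+\frac{\gamma}{N}+O\Big(\frac1{N^2}\Big),\qquad
\gamma=\frac{2(K+1)(K-r)}{r(r+1)^2(r+2)}\cdot
\begin{cases}(3\lambda-2)^+,& r=1,\\ \lambda,& r\ge2.\end{cases}
\]
\end{theorem}

Thus the price is a sawtooth, with peaks at the corner points of the non-private trade-off. At the corner $M=Nr/K$ with $r<K$, the scheme of~\cite{YT}, which meets a stronger privacy condition, has a leading excess $(r+1)(r+2)/2$ times as large.

\subsection{When privacy is free}

Without privacy, $R^*_{N,K}(M)=1-M/N$ for $M\ge N-N/K$~\cite{MN}. If $N\ge K(K+1)/2$, then $R^*_{N,K}(M)=K-\frac{K(K+1)}{2N}M$ for $M\le N/K$~\cite{YMA2}. The next theorem makes no assumption on the scheme.

\begin{theorem}\label{thm:free}
Let $0\le M\le N$.
\begin{enumerate}
\item For all $N$ and $K$, $R^{*p}_{N,K}(M)=1-M/N$ if and only if $M\ge M^\circ$.
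\item Let $N>K(K+1)/2$. The equality $R^{*p}_{N,K}(M)=K-\frac{K(K+1)}{2N}M$ holds for $M\le\frac{2N}{3K}$ and fails for $M>\frac{2N}{3K}+\frac{2K}{3}$.
\end{enumerate}
\end{theorem}

The interval in part 1 is $N-1$ times as long as the one obtained for general $N$ and $K$ in~\cite{GRKDK}.

\section{Proofs}\label{sec:proofs}

In the converse proofs, entropies are divided by $F$. The slack $\epsilon$ is absorbed into $M$ and $R$ and tends to zero at the end. We write $H_n$ and $I_n$ for quantities conditioned on $(W_n,\Theta)$, and $X^{(n)}$ for the broadcast when all users demand file $n$. Put
\[
q_{kn}=I(Z_k;W_n\mid\Theta),\qquad z_{kn}=H_n(Z_k),\qquad \iota_n=I(X^{(n)};W_n),
\]
and let $q,z,\iota$ be their averages over $k$ and $n$. Since the files are independent,
\begin{equation}\label{eq:qz}
0\le (N-1)q\le z,\qquad q+z\le M.
\end{equation}

\begin{lemma}\label{lem:basic}
In a private scheme, whenever $d_k=n$,
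\begin{align}
I(X^d;W_n)=\iota_n,\qquad H_n(X^d)&\le R-\iota_n,\label{eq:b1}\\
H_n(X^d\mid Z_k)&\le R-1+q_{kn},\label{eq:b2}\\
H_n(Z_k\mid X^d)&\le M-1+\iota_n.\label{eq:b3}
\end{align}
Further, for all $k$, $n$ and $r\in[0:K]$,
\begin{align}
R-\iota_n&\ge1-z_{kn}/(N-1),\label{eq:b4}\\
\sum_{k}H_n(X^{(n)}\mid Z_k)-rH_n(X^{(n)})&\le K(M+R-1)-\sum_k z_{kn}-r(R-\iota_n).\label{eq:b5}
\end{align}
Inequality~\eqref{eq:b2} does not need privacy.
\end{lemma}

The proof is in Appendix~\ref{app:basic}. Privacy enters only through the equality in~\eqref{eq:b1}, an idea taken from the two-user converse of~\cite{GRKDK}.

\subsection{Proof of Converse for Theorem~\ref{thm:two}}

For $r=0$, \eqref{eq:hi} and~\eqref{eq:lo} are the cut-set bounds $M+2R\ge2$ and $2M+R\ge2$ of~\cite{MN}. Let $1\le r\le K/2$ and fix $n\in\{0,1\}$. Put $V=W_{1-n}$, $U_k=Z_k$ and $A_0=X^{(n)}$. For $j\ge1$, let $A_j$ be the broadcast when user $j$ demands $1-n$ and all the others demand $n$.

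Given any value of $(W_n,\Theta)$, these variables satisfy the hypotheses of Lemma~\ref{lem:key}. Hence~\eqref{eq:keya} and~\eqref{eq:keyb} hold with $H_n$ in place of $H$. For $j<k$, user $k$ demands $n$ under $A_j$, so Lemma~\ref{lem:basic} applies to each pair $(A_j,U_k)$ in the sums.

\underline{Proof of~\eqref{eq:hi}:} In~\eqref{eq:keya}, bound the terms with $j\ge1$ by~\eqref{eq:b2}, and those involving $A_0$ by~\eqref{eq:b5} and~\eqref{eq:b4}. Note that $H_n(V\mid Z_k)=1-z_{kn}$. Averaging over $n$ and over all orderings of the users gives
\[
\binom K2(R-1+q)+K(M+R-1-z)-r(1-z)\ge rK(1-z)-\binom{r+1}2,
\]
that is,
\begin{equation}\label{eq:pre}
\binom{K+1}2(R-1)+\Big[\binom K2q+K(M-z)+r(K+1)z\Big]\ge r(K+1)-\binom{r+1}2 .
\end{equation}
By~\eqref{eq:qz}, $(q,z)$ lies in the triangle with vertices $(0,0)$, $(0,M)$ and $(M/2,M/2)$. At these vertices the bracket equals
\[
KM,\qquad r(K+1)M,\qquad (K+1)(K+2r)M/4 .
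\]
The last value is the largest, because $2\le2r\le K$ and $(K+1)(K+2)\ge4K$. Substituting it in~\eqref{eq:pre} and multiplying by $4/(K+1)$ gives~\eqref{eq:hi}.

\underline{Proof of~\eqref{eq:lo}:} As in~\cite{LLKL}, we exchange the roles of caches and broadcasts. Applying~\eqref{eq:b1} to a demand vector that contains both files gives $\iota_0+\iota_1\le R$. Choose $n$ with $\iota_n\le R/2$. From~\eqref{eq:keyb}, \eqref{eq:b3} and~\eqref{eq:b1},
\[
\binom{K+1}2(M-1+\iota_n)\ge r(K+1)(1-R+\iota_n)-\binom{r+1}2 .
\]
Multiplying by $4/(K+1)$, we get
\[
2K(M-1)+(2K-4r)\iota_n+4rR\ge4r-\frac{2r(r+1)}{K+1}.
\]
Since $2K-4r\ge0$, we may replace $\iota_n$ by $R/2$, which gives~\eqref{eq:lo}.

\underline{Proof of~\eqref{eq:mid}:} For even $K$ this is~\eqref{eq:hi} with $r=K/2$. For odd $K$, fix the demand of user $K$ and discard that user. The result is a half-linear private scheme for $K-1$ users, to which the even case applies.

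\subsection{Proof of Achievability for Theorem~\ref{thm:two}}

Let $E=\mathbb F_2^{K+1}$ have basis $e_0,\ldots,e_K$ and dual basis $e_0^*,\ldots,e_K^*$. Put $t=K+1-s$, and regard each file as an element of the exterior power $\Lambda^tE$. Longer files are handled block by block with the same keys.

For a linear form $\phi$ on $E$, the contraction $\partial_\phi$ satisfies $\partial_\phi(u\wedge w)=\phi(u)w+u\wedge\partial_\phi w$ for $u\in E$. Define
\[
C(\phi)=(\partial_\phi W_0,\partial_\phi W_1),\qquad T(u,v)=u\wedge W_0+v\wedge W_1 .
\]
Anyone who holds both can compute
\begin{equation}\label{eq:homotopy}
\partial_\phi T(u,v)+u\wedge\partial_\phi W_0+v\wedge\partial_\phi W_1=\phi(u)W_0+\phi(v)W_1 .
\end{equation}
Suppose that $\phi\ne0$ and that $u,v$ are independent. A change of basis shows that $C(\phi)$ has rank $2\binom K{t-1}$ and $T(u,v)$ has rank $\binom Kt+\binom{K-1}t$. Divided by the file size $\binom{K+1}t$, these are the two coordinates of $P_s$.

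User $k$ receives an independent uniform key bit $S_k$, and the server announces the bits $b_k=D_k+S_k$.

\underline{Scheme for $P_s$:} User $k$ caches $C(e_k^*+S_ke_0^*)$. The server sends $T(u,v)$ with $u=e_0+\sum_k(1+b_k)e_k$ and $v=e_0+\sum_kb_ke_k$.

\underline{Scheme for $P'_s$:} User $k$ caches $T(u,v)$ with $u=e_k+(1+S_k)e_0$ and $v=e_k+S_ke_0$. The server sends $C(e_0^*+\sum_kb_ke_k^*)$.

In both schemes, user $k$ has $\phi(u)=1+D_k$ and $\phi(v)=D_k$, so~\eqref{eq:homotopy} returns $W_{D_k}$. The broadcast depends on the demands only through $(b_k)$. Given the files, the demands and the keys of any coalition, the bits $b_k$ of the other users are uniform and independent. Both schemes are therefore private, also in the sense of Remark~\ref{rem:strong}.

Substitution shows that $P_r$ and $P_{r+1}$ meet~\eqref{eq:hi} with equality, and that $P'_r$ and $P'_{r+1}$ meet~\eqref{eq:lo} with equality. Likewise, $P_{\lceil K/2\rceil}$ and $P'_{\lceil K/2\rceil}$ meet~\eqref{eq:mid} with equality. So every edge of the achievable polygonal line
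\[
P'_0,\ldots,P'_{\lceil K/2\rceil},P_{\lceil K/2\rceil},\ldots,P_0
\]
from $(0,2)$ to $(2,0)$ lies on one of the converse bounds. This proves Theorem~\ref{thm:two}.

\subsection{Proof of Corollary~\ref{cor:two}}

Take a half-linear non-private scheme with users $0,\ldots,K$. For every $j\in[0:K]$, let $A_j$ be the broadcast when user $j$ alone demands $1-n$. Then $H_n(A_0)\ge1-z_{0n}$. Using~\eqref{eq:keya} and~\eqref{eq:b2} and averaging as before,
\[
\binom{K+1}2(R-1+q)\ge r(K+1)(1-z)-\binom{r+1}2 .
\]
For $r\le K/2$, \eqref{eq:qz} gives $\binom{K+1}2q+r(K+1)z\le(K+1)(K+2r)M/4$, so~\eqref{eq:hi} holds. The scheme of~\cite{YMA1} achieves every $P_s$ for $K+1$ users, and the segments $P_rP_{r+1}$ with $r\le K/2$ cover $1\le M\le2$. This proves the first claim.

As $K\to\infty$, the corner points $P_s$ fill the curve $(2-2x,\ x+x^2)$, $0\le x\le\frac12$. Together with their reflections, this gives the limit of $R^{hp}_{2,K}$. By~\cite[Theorem~1]{GRKDK}, a non-private two-file scheme for $2K'$ users yields a private one for $K'$ users with the same $(M,R)$. That construction only selects caches and broadcasts of the given scheme, so it preserves half-linearity. Thus $R^{hp}_{2,\lfloor K/2\rfloor}\le R^h_{2,K}\le R^{hp}_{2,K}$ for $K\ge4$, and the two limits agree.

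\subsection{Proof of Theorem~\ref{thm:rank}}

Pad each $\cX_d$ with fresh random bits of the server, so that all have the same dimension. Conditions (i)--(iii) still hold. Regard each file as an $f\times L$ binary matrix. The server secretly draws independent uniform invertible matrices $T_n$, $G_k$ and $J$. It applies the design to each column of the files $T_nW_n$, with independent padding. Let $\mathbf z_k$ and $\mathbf x_d$ be the resulting values of fixed bases of $\cZ_k$ and $\cX_d$.

\underline{Caching:} User $k$ stores $G_k\mathbf z_k$ and a one-time pad.

\underline{Delivery:} By (i) and (ii), there are unique matrices $A,B$, depending only on $(k,d)$, with $T_{d_k}W_{d_k}=A\mathbf x_d+B\mathbf z_k$. The server sends $J\mathbf x_d$. For each $k$ it also sends
\[
\Gamma_k=\big(T_{d_k}^{-1}AJ^{-1},\ T_{d_k}^{-1}BG_k^{-1}\big),
\]
encrypted with the pad of user $k$. This lets user $k$ decode. The pads and the $\Gamma_k$ have negligible size as $L\to\infty$.

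\underline{Proof of privacy:} By (ii), the pair $(J\mathbf x_d,G_k\mathbf z_k)$ is uniform given all the secret matrices and pads. The messages encrypted for other users are uniform and independent of the rest of the view of user $k$. It therefore suffices to show that the law of $\Gamma_k$ depends only on $(k,d_k)$.

The pair $\Gamma_k$ is uniform on the orbit of $(A,B)$ under the three general linear groups. Up to an invertible right factor, a matrix of given size is determined by its left kernel. By (ii), the left kernels of $A$ and $B$ are $\cW_{d_k}\cap\cZ_k$ and $\cW_{d_k}\cap\cX_d$, and they intersect trivially. Up to a change of basis, such a pair of subspaces is determined by its two dimensions. By (iii), these dimensions, and hence the orbit, depend only on $(k,d_k)$.

If $\cZ_k$ is spanned by file bits, then given $\Theta$ the cache is a one-to-one function of some bits of the files $T_nW_n$. This is uncoded prefetching.

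\subsection{Proof of Theorem~\ref{thm:pairs}}

We give three designs and verify (i)--(iii). In each, a packet $W_{n,S}$ of file $n$ is cached by exactly the users in $S$.

\subsubsection{Proof of Part 1}
Let $\mathcal K=[1:K]$. Each file has $K$ packets $W_{n,\mathcal K\setminus\{k\}}$ of $N-1$ bits, and a single bit $W_{n,\mathcal K}$. The server sends $\sum_kW_{d_k,\mathcal K\setminus\{k\}}$. If all demands equal $m$, it first adds the vector $(W_{n,\mathcal K})_{n\ne m}$.

Modulo $\cZ_k$, the broadcast is the one packet that user $k$ lacks. This gives (i) and (ii). Every nonzero form in $\cX_d$ involves at least two files, so $\cX_d\cap\cW_{d_k}=0$. Finally, $R=1-\mu=(N-1)/(K(N-1)+1)$.

\subsubsection{Proof of Part 2}
Let $b=N-K$. For each $S$ with $|S|\ge t$, the packet $W_{n,S}$ has $b^{K-|S|}$ bits. The server picks a set $\mathcal N$ of $b$ files that nobody demands. For each $T$ with $|T|\ge t+1$, it sends
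\[
X_T=\sum_{j\in T}W_{d_j,T\setminus\{j\}}+(W_{n,T})_{n\in\mathcal N}.
\]
The last term, which we call the mask, is a concatenation of the same length as the other terms. A user $k\in T$ obtains $W_{d_k,T\setminus\{k\}}$, which gives (i).

Each mask bit occurs only once, so $\cX_d\cap\cW_{d_k}=0$. For the same reason, a form in $\cX_d\cap\cZ_k$ uses no $X_T$ with $k\notin T$. Modulo $\cZ_k$, the remaining $X_T$ are distinct uncached packets, which gives (ii). The packets with $|S|=\ell$ make up a fraction $w_\ell$ of a file and contribute $w_\ell\rho_\ell$ to the rate.

\subsubsection{Proof of Part 3}
Each file has $3K$ bits. User $k$ alone caches the two bits $W^1_{n,k},W^2_{n,k}$, and the other $K$ bits are not cached. Suppose that $p$ distinct files are demanded, and let $\mathcal G_n$ be the group of users demanding $n$.

For each unordered pair of demanded files, name them $a,b$ so that $g=|\mathcal G_a|\ge g'=|\mathcal G_b|$. Write $\mathcal G_a=\{j_1,\ldots,j_g\}$ and $\mathcal G_b=\{k_1,\ldots,k_{g'}\}$. The server sends
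\begin{align*}
&\text{type 1:}\quad W^c_{a,k_i}+W^c_{b,j_i} &&(1\le i\le g',\ c=1,2),\\
&\text{type 2:}\quad W^1_{b,j_i}+W^1_{b,j_1} &&(g'<i\le g).
\end{align*}
A file has fewer than $K$ forms of type 2. For each demanded file, the server also sends uncached bits (type 3) until that file has exactly $K$ forms of types 2 and 3. Let $\cX'$ be the span of all these forms. We record two facts.

(a) For each $n$, the nonzero projections of these forms onto $\cW_n$ are independent, and involve no bit cached in $\mathcal G_n$. This is clear within one pair $\{a,b\}$. Different pairs use disjoint bits, because $W^c_{n,k}$ is used only by the pair $\{n,d_k\}$.

(b) $\cX'\cap\cZ_k=0$. To see this, view the forms of types 1 and 2 as edges of a graph on the cached bits. Each component is a star whose vertices are cached by distinct users. A nonzero sum of edges thus involves bits of at least two users.

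From $\cX'$ and its cache, each user knows two cached bits of its file and the $K$ forms of types 2 and 3. For each pair $\{a,b\}$, the users $j_i$ and $k_i$ with $i\le g'$ each decode two more bits, and the users $j_i$ with $i>g'$ decode $W^1_{a,k_1}$. By (a), the forms known to any one user are independent. So each user lacks at most $2K-2$ dimensions, and the users together lack at most $K(2K-2)-\sum_{\{a,b\}}(g+3g')$.

For each $k$, the server picks bits of file $d_k$ that form a basis of $\cW_{d_k}$ modulo $\cX'+\cZ_k$. It sends each of them added to a different bit $W^c_{n,k}$ of an undemanded file (type 4). There are at least $2(N-K)\ge2K-2$ such mask bits. Now (i) holds. Since $\sum_{\{a,b\}}(g+g')=K(p-1)$, the number of forms sent is at most
\[
\sum_{\{a,b\}}2g'+pK+K(2K-2)-\sum_{\{a,b\}}(g+3g')=K(2K-1).
\]

A form in $\cX_d\cap\cZ_k$ uses no type 4 form of another user, because of its mask. It uses none of user $k$, by the choice of basis. So it is zero by (b), which gives (ii). A form in $\cX_d\cap\cW_{d_k}$ uses no type 4 form, and then by (a) no form that involves another file. Hence $\dim(\cX_d\cap\cW_{d_k})=K$, which gives (iii).

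\subsection{Proof of Theorem~\ref{thm:price}}

For $r=K$, the claim follows from $R\ge1-\mu$ and part 1 of Theorem~\ref{thm:pairs}, since $M\ge M^\circ$ for large $N$. Let $r<K$. Let $L$ be the affine function with $L(r-1)=\rho_{r-1}$ and $L(r)=\rho_r$, so that $\RM(M)=L(K\mu)$. Put
\[
c=\rho_{r+1}-L(r+1)=\frac{2(K+1)}{r(r+1)(r+2)} .
\]
The first factor of $\gamma$ is $c\rho_r$.

\underline{Achievability:} For $t\in[1:K-1]$, the point $Q_t$ has $w_{t+1}=\rho_t/N+O(N^{-2})$, and $w_\ell=O(N^{-2})$ for $\ell\ge t+2$. Hence $Q_r$ has $K\mu=r+O(1/N)$ with $K\mu>r$, and its rate exceeds $L(K\mu)$ by $c\rho_r/N+O(N^{-2})$.

For $r\ge2$, the point $Q_{r-1}$ has $K\mu=r-1+O(1/N)$ and excess $O(N^{-2})$. Memory sharing with weight $\lambda+O(1/N)$ on $Q_r$ gives the claim.

For $r=1$, the point $Q_0$ has $K\mu=2/3$ and no excess. The point $(0,K)$ also has no excess, and is achievable by Theorem~\ref{thm:rank} with empty caches. For $\lambda\le2/3$ we share memory between these two points. For $\lambda>2/3$ we share between $Q_0$ and $Q_1$, with weight $3\lambda-2+O(1/N)$ on $Q_1$.

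\underline{Converse:} Let $w_\ell$ now be the expected fraction of the library bits cached by exactly $\ell$ users. Put
\[
\Delta=M-\frac NK\sum_\ell\ell w_\ell\ge0,\qquad \Phi=\sum_\ell(\ell-r)^+w_\ell .
\]

First take distinct demands $d$, and let $C_j=(\Theta,Z_1,W_{d_1},\ldots,Z_j,W_{d_j})$. Decodability gives
\[
H(X^d\mid C_{j-1})\ge H(W_{d_j}\mid C_{j-1},Z_j)+H(X^d\mid C_j).
\]
Summing over $j$ yields the usual bound of~\cite{WTP,YMA1},
\begin{equation}\label{eq:acyc}
R\ge\sum_{j=1}^KH(W_{d_j}\mid C_{j-1},Z_j).
\end{equation}
If we condition on $W_{d_K}$ throughout, stop at $j=K-1$ and use~\eqref{eq:b1}, we get
\begin{equation}\label{eq:acyc2}
R-\iota_{d_K}\ge\sum_{j=1}^{K-1}H(W_{d_j}\mid C_{j-1},Z_j,W_{d_K}).
\end{equation}
Average over $d$ and over the orderings of the users. In both sums the $j$th term becomes $\sum_\ell w_\ell\binom{K-j}{\ell}/\binom K\ell$, which is $w_0$ for $j=K$. Hence $R\ge\sum_\ell w_\ell\rho_\ell+(\iota-w_0)^+$. The slope of $L$ is $-\frac{K+1}{r(r+1)}\le-c$. So $\delta=R-\RM(M)$ satisfies
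\begin{equation}\label{eq:delta}
\delta\ge\frac{cK\Delta}{N}+\sum_\ell w_\ell\big(\rho_\ell-L(\ell)\big)+(\iota-w_0)^+ .
\end{equation}
By strict convexity of $\rho_\ell$, we have $\rho_\ell-L(\ell)\ge c(\ell-r)^+$ for every $\ell$, and $\rho_0>L(0)$ if $r\ge2$. In particular, $\delta\ge0$.

Next let all users demand $n$, and condition on $(W_n,\Theta)$. Delete each remaining bit that lies in $\ell>r$ caches from $\ell-r$ of them. Each deletion lowers $\sum_kI(X^{(n)};Z_k)$ by at most one bit. After the deletions, Shearer's inequality for independent variables bounds this sum by $rH(X^{(n)})$. On the other hand, $I_n(X^{(n)};Z_k)\ge z_{kn}-M+1-\iota_n$ by~\eqref{eq:b3}. Averaging over $n$ and using~\eqref{eq:b1}, we obtain
\[
K(z-M+1-\iota)\le r(R-\iota)+(N-1)\Phi .
\]
Here $z=(M-\Delta)(1-1/N)$, so $M-z\le\mu+\Delta$. Together with~\eqref{eq:delta}, this gives
\begin{equation}\label{eq:delta2}
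N\delta\ge c(K\Delta+N\Phi)\ge c\big[K(1-\mu)-rR-(K-r)\iota\big].
\end{equation}

We may assume that $\delta\le\gamma/N$. Then $\Delta/N$, $\Phi$ and $(\iota-w_0)^+$ are $O(1/N)$ by~\eqref{eq:delta}. A direct calculation gives $K(1-\mu)-r\RM(M)=\lambda\rho_r$.

If $r\ge2$, then~\eqref{eq:delta} also gives $w_0=O(1/N)$. The bracket in~\eqref{eq:delta2} is then $\lambda\rho_r-O(1/N)$.

If $r=1$, then $w_0=1-\sum_\ell\ell w_\ell+\Phi=1-\lambda+O(1/N)$. Since $K-1=2\rho_1$, the bracket is at least $(3\lambda-2)\rho_1-O(1/N)$.

In both cases, using also $\delta\ge0$, we get $N\delta\ge\gamma-O(1/N)$.

\subsection{Proof of Theorem~\ref{thm:free}}

Part 1 of Theorem~\ref{thm:pairs}, shared with $(N,0)$, attains $1-\mu$ for $M\ge M^\circ$. Part 3, shared with $(0,K)$, attains $K-\binom{K+1}2\mu$ for $M\le2N/(3K)$; it applies because $K(K+1)/2\ge2K-1$. Both rates equal the non-private optimum.

For the converses, fix $N$, $K$ and $M$, and take private schemes whose memory and rate tend to the stated point. Below, $o(1)$ refers to this limit.

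\subsubsection{Proof of Part 1}
By~\eqref{eq:b2}, $q\ge1-R=\mu-o(1)$. Then~\eqref{eq:qz} gives $q=\mu+o(1)$ and $z=(N-1)\mu+o(1)$.

Fix $n$. Let $V$ be the other $N-1$ files, $U_k=Z_k$ and $A_0=X^{(n)}$. For $j\ge1$, let $A_j$ be the tuple of the $N-1$ broadcasts for which user $j$ alone demands a file other than $n$. Apply~\eqref{eq:keya} with $r=1$, conditioned on $(W_n,\Theta)$; this case needs no linearity. Using~\eqref{eq:b2}, \eqref{eq:b5} and~\eqref{eq:b4}, and averaging over $n$ and the orderings of the users, we get
\[
\binom K2(N-1)(R-1+q)+K(M+R-1-z)-\Big(1-\frac z{N-1}\Big)\ge K(N-1-z)-(N-1).
\]
The first two terms are $o(1)$. In the limit, $(K(N-1)+1)(1-\mu)\le N-1$, which is $M\ge M^\circ$.

\subsubsection{Proof of Part 2}
We follow the converse of~\cite{YMA2} and keep track of its slack. Let $h(k,j)$ be the average of $H(Z_S\mid W_T,\Theta)$ over $|S|=k$ and $|T|=j$. Since the files are independent, the differences $h(k,j)-h(k,j+1)$ are nondecreasing in $j$. Also $h(k,N)=0$. Put
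\[
a_k=h(k,k-1)-h(k,k),\qquad m_k=\frac{h(k,k-1)}{k(N-k+1)},\qquad s_k=km_k-a_k .
\]
Then $s_k\ge0$ and $h(k,k)=k(N-k)m_k+s_k$. Han's inequality gives $h(k+1,k)/(k+1)\le h(k,k)/k$. Hence the numbers
\[
u_1=\mu-m_1,\qquad u_{k+1}=m_k+\frac{s_k}{k(N-k)}-m_{k+1}
\]
are nonnegative. The bounds~\eqref{eq:acyc} and~\eqref{eq:acyc2} hold for every private scheme, and averaging the first gives
\[
R\ge K-\sum_ka_k=K-\binom{K+1}2\mu+\sum_ju_j\sum_{k\ge j}k+\sum_js_j\Big(1-\frac{\sum_{k>j}k}{j(N-j)}\Big).
\]
The coefficient of $s_j$ is positive, because $jN-\binom j2\ge N>\binom{K+1}2$. So every $u_j$ and $s_j$ is $o(1)$, and $m_k=\mu+o(1)$.

The differences $h(k,j)-h(k,j+1)$ with $j\ge k-1$ have minimum $a_k$ and mean $km_k$. Therefore all of them equal $k\mu+o(1)$, that is,
\begin{equation}\label{eq:hlin}
h(k,j)=k(N-j)\mu+o(1),\qquad j\ge k-1 .
\end{equation}
Averaging~\eqref{eq:acyc2} now gives $R-\iota\ge K-1-\binom K2\mu-o(1)$. Thus $\iota\le1-K\mu+o(1)$.

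Choose $n$ uniformly, and then a uniform set $T\ni n$ of $K-1$ files. We have
\[
\sum_kI(X^{(n)};Z_k\mid W_T,\Theta)\le H_n(X^{(n)})+\sum_kH(Z_k\mid W_T,\Theta)-H(Z_{[1:K]}\mid W_T,\Theta).
\]
By~\eqref{eq:b1} and~\eqref{eq:hlin}, the right-hand side averages to at most $R-\iota+o(1)$. Each term on the left is at least $I_n(X^{(n)};Z_k)-I_n(X^{(n)};W_T)$. By~\eqref{eq:b3} and $z=h(1,1)$, the first of these averages to at least $1-\iota-\mu-o(1)$. By independence of the files, the second averages to at most $(K-2)R/(N-1)$. Since $R\le K+o(1)$,
\[
K(1-\mu)-R-(K-1)\iota\le\frac{K^2(K-2)}{N-1}+o(1).
\]
The left-hand side is at least $(K-1)(3K\mu/2-1)-o(1)$. Using $N(K-2)\le(K-1)(N-1)$, we conclude that $M\le\frac{2N}{3K}+\frac{2K}3$.

\appendices

\section{Proof of Lemma~\ref{lem:key}}\label{app:key}

For arbitrary functions,
\[
H(V)\ge H(A_0)+\sum_{k=1}^KH(A_k\mid A_{[0:k-1]},U_k)\ge H(A_0)+\sum_{k=1}^K\Big[H(A_k\mid U_k)-\sum_{j<k}H(A_j\mid U_k)\Big].
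\]
Since $H(A_k\mid U_k)=H(V\mid U_k)$, this is~\eqref{eq:keya} for $r=1$.

Now suppose that the $U_k$ are affine. Identify each with its space of linear forms, measure entropy in field symbols, and put $h=H(V)$. For subspaces $Y,U$ and any function $A$ of $V$,
\begin{equation}\label{eq:uncross}
I(A;Y)+I(A;U)\le I(A;Y+U)+I(A;Y\cap U),
\end{equation}
because dimension is modular and $H(\cdot\mid A)$ is submodular.

\underline{Sorting:} A \emph{chain of length $p$} is a decreasing sequence of subspaces $(Y_a)_{a\in\mathbb Z}$ in which $Y_a$ is the whole space for $a\le0$ and is zero for $a>p$. \emph{Inserting} a subspace $U$ produces the chain
\[
Y'_a=Y_a+(U\cap Y_{a-1})
\]
of length $p+1$. Since $Y_a\cap(U\cap Y_{a-1})=U\cap Y_a$, we have
\begin{equation}\label{eq:dim}
\dim Y'_a-\dim Y_a=\dim(U\cap Y_{a-1})-\dim(U\cap Y_a).
\end{equation}
By~\eqref{eq:uncross}, the same relation holds with $I(A;\cdot)$ in place of $\dim$ and with $\le$ in place of equality.

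Let $Y^j$ be obtained from the chain of length $0$ by inserting $U_K,\ldots,U_{j+1}$ in turn. Summing the two relations over $a\ge1$ and over the insertions gives
\begin{equation}\label{eq:sorted}
\sum_{k>j}\dim U_k=\sum_{a=1}^{K-j}\dim Y^j_a,\qquad \sum_{k>j}I(A_j;U_k)\le\sum_{a=1}^{K-j}I(A_j;Y^j_a).
\end{equation}
To be explicit, the second relation being summed is
\[
I(A;U\cap Y_{a-1})-I(A;U\cap Y_a)\le I(A;Y'_a)-I(A;Y_a).
\]

\underline{Proof of~\eqref{eq:keyb}:} By~\eqref{eq:sorted}, $\sum_{k>j}H(U_k\mid A_j)\ge\sum_{i=1}^rH(Y^j_i\mid A_j)$. Fix $i\in[1:r]$. For $j\ge1$, the pair $(A_j,U_j)$ determines $V$, so
\[
H(V\mid A_j)\le H(Y_i^j\mid A_j)+H(U_j\mid Y^j_i).
\]
By~\eqref{eq:dim}, $H(U_j\mid Y_i^j)=\sum_{a=1}^i(\dim Y_a^{j-1}-\dim Y_a^j)$. Summed over $j\in[1:K]$, this telescopes to $\sum_{a=1}^i\dim Y^0_a$. For $j=0$ we use $H(V\mid A_0)\le H(Y_i^0\mid A_0)+h-\dim Y_i^0$. Adding these bounds,
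\[
\sum_{j=0}^KH(Y^j_i\mid A_j)\ge\sum_{j=0}^KH(V\mid A_j)-ih .
\]
Summing over $i\in[1:r]$ gives~\eqref{eq:keyb}.

\underline{Proof of~\eqref{eq:keya}:} Now read each chain from its small end. Put $B^j_i=Y^j_{K-j+1-i}$ and $\sigma_i^j=\sum_{a=1}^i\dim B_a^j$, so that $\sigma_i^K=ih$. By~\eqref{eq:sorted},
\[
\sum_{k>j}H(A_j\mid U_k)\ge\sum_{i=1}^rH(A_j\mid B_i^j),
\]
where the terms with $i>K-j$ vanish. For $j\ge1$,
\[
H(A_j\mid B^j_i)\ge H(V\mid B_i^j,U_j)=H(V\mid U_j)-H(B_i^j\mid U_j).
\]
Summing~\eqref{eq:dim} over $a\in[K-j+2-i:K-j+1]$ gives $H(B_i^j\mid U_j)=\sigma_i^j-\sigma_i^{j-1}$. Summed over $j\in[1:K]$, this telescopes to $ih-\sigma_i^0$. For $j=0$ we use $H(A_0\mid B_i^0)\ge H(A_0)-\sigma_i^0$. Adding these bounds,
\[
\sum_{j=0}^KH(A_j\mid B_i^j)\ge H(A_0)+\sum_{j=1}^KH(V\mid U_j)-ih .
\]
Summing over $i\in[1:r]$ gives~\eqref{eq:keya}.

\underline{Affine $A_j$:} Let $U_0$ be a linear complement of $A_0$, so that $H(V\mid A_0,U_0)=0$ and $H(V\mid U_0)=H(A_0)$. Apply the case just proved to $A'_j=U_{K-j}$ and $U'_k=A_{K-k}$. Inequality~\eqref{eq:keyb} for the primed variables is~\eqref{eq:keya}. Inequality~\eqref{eq:keya} for the primed variables implies~\eqref{eq:keyb}, because $H(U_K)\ge H(V\mid A_K)$.

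\section{Proof of Lemma~\ref{lem:basic}}\label{app:basic}

Let $d_k=n$. By~\eqref{eq:priv}, $(Z_k,X^d)$ and $(Z_k,X^{(n)})$ have the same law. By~\eqref{eq:dec}, the same function recovers $W_n$ from both. Hence $I(X^d;W_n)=\iota_n$, and $H_n(X^d)\le H(X^d\mid W_n)\le R-\iota_n$. This is~\eqref{eq:b1}. Decodability also gives
\begin{align*}
H_n(X^d\mid Z_k)&=H(X^d\mid Z_k,\Theta)-H(W_n\mid Z_k,\Theta)\le R-(1-q_{kn}),\\
H_n(Z_k\mid X^d)&\le H(Z_k\mid X^d)-H(W_n\mid X^d)\le M-(1-\iota_n),
\end{align*}
which are~\eqref{eq:b2} and~\eqref{eq:b3}.

For $m\ne n$, let user $k$ demand $m$ and all the others demand $n$. Then~\eqref{eq:b1} gives $R-\iota_n\ge H_n(X^d)\ge H_n(W_m\mid Z_k)$. The sum of the right-hand side over $m\ne n$ is at least $N-1-z_{kn}$, which proves~\eqref{eq:b4}.

Finally, the left-hand side of~\eqref{eq:b5} equals
\[
(K-r)H_n(X^{(n)})-\sum_k\big[z_{kn}-H_n(Z_k\mid X^{(n)})\big].
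\]
Applying~\eqref{eq:b1} and~\eqref{eq:b3} proves~\eqref{eq:b5}.

\end{document}
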